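\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lt}{\operatorname{L}^{2}}
\newcommand{\MB}{M_{\mathrm{B}}}
\newcommand{\nTr}{\nabla^{\mathrm{Tr}}}
\newcommand{\nHW}{\nabla^{\mathrm{HW}}}
\newcommand{\nL}{\nabla^{\mathrm{L}}}
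\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Landau levels and the Bargmann transform]{Landau levels and a unitary Bargmann transform for complex Chern--Simons theory in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the real and the K\"ahler quantisation of complex Chern--Simons theory on a closed surface of any positive genus.
First we show that Witten's Hilbert space is the orthogonal sum of finite-dimensional Landau levels, isomorphic to the weight spaces of theta functions on the moduli space of Higgs bundles.
Then we construct, at every level, a unitary and mapping class group equivariant Bargmann transform onto the K\"ahler-polarised Hilbert space, together with flat unitary connections which it intertwines.
In genus one these are the transform and the connections of Andersen, Malus\`a and Rembado.
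\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

Let $\Sigma$ be a closed oriented surface of genus $g \geq 1$, and let $K$ be a compact, connected, simply-connected Lie group.
The phase space of Chern--Simons theory with gauge group $K^{\C}$ is the moduli space $M$ of flat $K^{\C}$-connections on $\Sigma$.
Its real symplectic form $\omega_t$ depends on a level $t = k+is$, with $k \in \mathbb{Z}_{>0}$ and $s \in \mathbb{R}$.

A point $\tau$ of Teichm\"uller space $\cT$ gives two ways of quantising it.
Witten's real polarisation~\cite{Wit} leads to the space $\Lt_k = \Lt(N,\cL_k)$ of square-integrable sections over the moduli space $N$ of flat $K$-connections.
Nonabelian Hodge theory gives a K\"ahler polarisation $I_{\tau,t}$, and hence a space $\cH^{\C}_{\tau,t}$ of square-integrable holomorphic sections over $M$.

Andersen, Malus\`a and Rembado~\cite{AMR} proved that the two agree when $g=1$.
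In that case the Bargmann transform is a unitary isomorphism $\Lt_k \to \cH^{\C}_{\tau,t}$, and it carries the Hitchin--Witten connection to a flat, mapping class group invariant connection, the complexified Hitchin connection.
Their proof uses the presentation of $M$ as a quotient of a vector space.

\vspace{5pt}

In this paper we extend the transform, and the pair of flat connections it identifies, to every genus.

\vspace{5pt}

For $g \geq 2$ the two quantisations have been studied separately.
On the real side, the Hitchin--Witten connection is projectively flat~\cite{Wit,AG}.
On the K\"ahler side, for $s=0$, the polarisation is that of the moduli space of Higgs bundles, and rotation of the Higgs field grades the holomorphic sections.
The graded dimension is given by the equivariant Verlinde formula, proposed by Gukov and Pei~\cite{GP} and proved in~\cite{AGP,HL}.
In the physics literature this is read as a grading of the Hilbert space of the theory~\cite{GP,Dim}.
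Our first result produces such a grading on Witten's space.

\begin{mainthm}[\S~\ref{sec:landau}]\label{thm:1}
For all $g \geq 1$, $k \geq 1$ and $\tau \in \cT$ there is a canonical orthogonal decomposition
\[
 \Lt_k = \widehat{\bigoplus_{n \geq 0}} \, E_n(\tau)
\]
into finite-dimensional subspaces.
The space $E_n(\tau)$ is canonically isomorphic to that of holomorphic sections of weight $n$ of the level-$k$ line bundle on the moduli space of Higgs bundles.
\end{mainthm}

We call $E_n(\tau)$ the $n$-th \emph{Landau level}, since for $g=1$ it is the $n$-th eigenspace of the magnetic Laplacian.
Its elements continue analytically from $N$ to $M$, and this gives a filtration of $\cH^{\C}_{\tau,t}$ with dense union.
There is then exactly one unitary map which respects the filtrations and which, on each graded piece, differs from analytic continuation by a positive operator and a prescribed phase.
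(At $s=0$ one takes the leading term of the continuation.)

\begin{mainthm}[\S\S~\ref{sec:bargmann}--\ref{sec:HW}]\label{thm:2}
For every genus $g \geq 1$ and every level $t$ this construction gives a unitary isomorphism
\[
 \cB_{\tau,t} \colon \Lt_k \longrightarrow \cH^{\C}_{\tau,t} \, .
\]
It is equivariant for the mapping class group $\Gamma$, and strongly continuous in $\tau$ and in $s$.
For $g=1$ it is the Bargmann transform of~\cite{AMR}.
\end{mainthm}

Next we let $\tau$ vary.
The sums $E_0 \oplus \dots \oplus E_n$ form holomorphic bundles over $\cT$, and they satisfy a two-step form of Griffiths transversality.
This leads to the following.

\begin{mainthm}[\S\S~\ref{sec:connections}--\ref{sec:HW}]\label{thm:3}
For every genus $g \geq 1$ and every level $t$, the real and the K\"ahler quantisation carry flat, unitary, $\Gamma$-invariant connections $\nL$ and $\nabla^{\C}$, which $\cB_{\tau,t}$ intertwines.
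They change the Landau level by at most two, and they integrate to unitary parallel transport on the full Hilbert spaces.
The resulting representation of $\Gamma$ is the natural one on $\Lt_k$, for every $s$.
For $g=1$ they are the Hitchin--Witten and the complexified Hitchin connection.
\end{mainthm}

Both connections are defined by conjugating the trivial connection on $\Lt_k \times \cT$, so they are intertwined by construction.
What needs proof is that the conjugating maps exist, and are differentiable on each Landau level.

One would like to take $\nL = \nHW$ in every genus, but this is impossible.
For $K=\SU(p)$, $g \geq 3$ and all but finitely many $s$, no equivariant transform identifies $\nHW$ with a flat invariant connection, even projectively (Prop.~\ref{prop:anomaly}).

\begin{rem*}
For $g \geq 2$ we do not claim that $\cB_{\tau,t}$ is given by the Blattner--Kostant--Sternberg pairing, or that the potential of $\nabla^{\C}$ is a differential operator.
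The regularity in $\tau$ proved on the K\"ahler side is $C^1$.
\end{rem*}

The main tool is a positivity property.
As $s$ varies, $I_{\tau,t}$ runs along a diameter of a hemisphere of the twistor sphere.
We show that the prequantum bundles fit into a \emph{semipositive} holomorphic line bundle on the twistor space over this hemisphere.
A section on any one fibre then extends, by the Ohsawa--Takegoshi theorem, and the Fourier components of the extension have finite Landau level.

\vspace{5pt}

Several ingredients come from earlier work.
The holomorphic line bundle on twistor space, with its meromorphic connection, is due to Haydys and Hitchin~\cite{Hay,Hit13}; see also~\cite{EFW,Mar}.
The filtration is an instance of Simpson's Hodge filtration~\cite{Sim97}.
Its elements are nearly holomorphic in the sense of Shimura~\cite{Shi}, and on compact Hermitian symmetric spaces the density of such sections was proved by Schwarz~\cite{Sch}.
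Obtaining a Bargmann transform as the unitary part of a restriction map is an idea of \'Olafsson and \O rsted~\cite{OO}.

\section{Moduli spaces}\label{sec:moduli}

\subsection{Flat connections}

Normalise the invariant inner product on $\mathfrak{k} = \operatorname{Lie}(K)$ as in~\cite{AMR}.
For $\mathfrak{k}^{\C}$-valued $1$-forms set $\omega(\alpha,\beta) = \int_\Sigma \langle \alpha \wedge \beta \rangle$, which is complex bilinear, and $\omega_t = \Re(t\omega)$.
Given a complex structure $\tau$ on $\Sigma$ and a $\mathfrak{k}$-valued $1$-form $\phi$, write
\[
 \|\phi\|^2_\tau = \omega(\phi,*\phi) \, , \qquad \phi' = \tfrac12(\phi + i{*\phi}) \, , \qquad \phi'' = \tfrac12(\phi - i{*\phi}) \, .
\]

If $g \geq 2$, let $M$ be the moduli space of irreducible flat $K^{\C}$-connections whose stabiliser is the centre.
It is a connected manifold, Zariski-open and dense in the character variety~\cite{Li}, and the omitted points do not affect any of our Hilbert spaces.
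We write $\MB$ when $M$ carries the complex structure $J$ of the character variety, and we call $2d$ its complex dimension.
The flat $K$-connections form a totally real submanifold $N \subseteq \MB$ of real dimension $2d$.
Both $M$ and $N$ are given the Liouville measure of $\Re \omega$.

If $g=1$ we use the model of~\cite{AMR}.
All forms are constant and take values in the Lie algebra of a maximal torus $T$, or in its complexification, and the gauge group is replaced by a lattice.
We work on $M = T^{\C} \times T^{\C}$ and $N = T \times T$.
Everything below commutes with the Weyl group, whose invariants are to be taken at the end.

\subsection{The twistor family}\label{sec:twistor}

We recall what we need of nonabelian Hodge theory~\cite{Hit87,Cor,Sim92,Sim97}.
Each $x \in M$ has a representative $A + i\phi$, with $A$ and $\phi$ valued in $\mathfrak{k}$, solving
\begin{equation}\label{eq:hitchin}
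 F_A = \tfrac12 [\phi \wedge \phi] \, , \qquad \dif_A \phi = \dif_A {*\phi} = 0 \, .
\end{equation}
It is unique up to unitary gauge, and locally it can be chosen smoothly in $(x,\tau)$.
The quotient of the $\Lt$-metric is hyper-K\"ahler, and $(M,I_\tau)$ is the regular locus of the moduli space of Higgs bundles.
The function $\mu = \frac12 \|\phi\|_\tau^2$ and the $1$-form $\vartheta = \omega(\phi',\dif A)$ descend to $M$, and
\begin{equation}\label{eq:mu}
 |\dif \mu|^2 \leq 2\mu \, , \qquad \sup_\Sigma |\phi|^2 \leq C_\tau \, \mu \, .
\end{equation}
The first inequality is Cauchy--Schwarz.
The second follows from the Bochner inequality $\Delta |\phi|^2 \geq -C|\phi|^2$ for harmonic metrics.

For $\lambda \in \C^*$ the connection
\[
 \cA_\lambda = A + \lambda^{-1}\phi' - \lambda \phi''
\]
is flat; let $h_\lambda(x) \in \MB$ be its class.
Let $Z = M \times \C$ be the twistor space with one fibre removed.
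By the theorem of Deligne and Simpson~\cite[\S~4]{Sim97}, $Z$ is the regular part of the Hodge moduli space, which is quasi-projective (see also~\cite{HZ}).
Moreover $(x,\lambda) \mapsto (h_\lambda(x),\lambda)$ is a biholomorphism from $\{\lambda \neq 0\} \subseteq Z$ onto $\MB \times \C^*$.

The circle acts isometrically on $M$ by $z \cdot (A,\phi) = (A, z\phi' + \bar z \phi'')$.
It acts holomorphically on $Z$ by $(x,\lambda) \mapsto (z \cdot x, z\lambda)$, and $h_{z\lambda}(z \cdot x) = h_\lambda(x)$.

For $\lambda$ in the unit disc $\D$ put
\[
 c = c(\lambda) = k \, \frac{1+|\lambda|^2}{1-|\lambda|^2} \, , \qquad w = \frac{2k\lambda}{1-|\lambda|^2} \, , \qquad \text{so that} \quad c^2 = k^2 + |w|^2 \, .
\]
At $\lambda_t = s/(|t|+k)$ one has $c = |t|$ and $w = s$, and the complex structure of the fibre of $Z$ is $I_{\tau,t} = (kI_\tau + sI_\tau J)/|t|$.
For real $\lambda \neq 0$,
\begin{equation}\label{eq:real_lambda}
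 \cA_\lambda = A + \frac{k}{w} \phi + i \, \frac{c}{w} {*\phi} \, .
\end{equation}
In general $h_\lambda^*\omega$ is a parallel holomorphic symplectic form on the fibre, whose norm is $c/|w|$ times that of $\omega$. Hence
\begin{equation}\label{eq:volume}
 \vol = (1 - k^2/c^2)^{d} \, h_\lambda^* \vol \, .
\end{equation}
In particular $\lambda^d h_\lambda^*\omega^d \wedge \dif\lambda$ trivialises the canonical bundle of $Z_{\D} = M \times \D$, and the measure it defines is comparable to the product measure.

\subsection{Real polarisation}\label{sec:real}

For $[A] \in N$ let $P_A$ be the space of $\bar\partial_A$-holomorphic $1$-forms with values in $\mathfrak{k}^{\C}$.
These are the forms $\xi = y + i{*y}$ with $y$ real and harmonic.
By the theorem of Narasimhan--Seshadri and Ramanathan~\cite{Ram}, the map $(A,\xi) \mapsto [A+\xi]$ embeds the resulting vector bundle $P \to N$ in $\MB$.
Its fibres are the leaves of Witten's polarisation.

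They are isotropic for $\omega$, and the pairing of a vertical vector $\dot\xi$ with any lift of $\alpha \in T_{[A]}N$ is $\omega(\dot\xi,\alpha)$.
So the measure induced on $P$ is the product of that of $N$ with Lebesgue measure in $y$.

\section{Prequantisation and geometric quantisation}\label{sec:prequantisation}

\subsection{Line bundles}

We use the Chern--Simons line bundles of~\cite{Fre,AMR}.
A section of the prequantum bundle $\cL^{\C}_t \to M$ is a function of the solution $\cA = A + i\phi$ of~\eqref{eq:hitchin} which is parallel along gauge orbits for the connection $\dif - \frac{i}{2}\omega_t(\cA,\dif\cA)$.
Let $(\cL,\nabla)$ be this bundle for $t=k$; its restriction to $N$ is $\cL_k$.
Multiplication by $\exp\bigl(\frac{is}{2}\omega(A,\phi)\bigr)$ identifies $\cL^{\C}_t$ unitarily with $\bigl(\cL, \nabla + is(\vartheta + \bar\vartheta)\bigr)$, smoothly in $\tau$ and $s$.
We use this identification throughout.

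Likewise, a section of the holomorphic Chern--Simons bundle $\LL \to \MB$ is a function of a flat connection $\cA$ which is parallel along complex gauge orbits for
\[
 \nabla^{\LL} = \dif - \tfrac{ik}{2}\omega(\cA,\dif\cA) \, .
\]
This bundle does not depend on $\tau$, and it too restricts to $\cL_k$ on $N$.
If $g=1$ the conditions along orbits are replaced by quasi-periodicity under the lattice.

Every construction below is natural under orientation-preserving diffeomorphisms of $\Sigma$.
It therefore depends only on the class of $\tau$ in $\cT$, and is $\Gamma$-equivariant.

Pull $\cL$ back to $Z_{\D}$, and give it the circle-invariant unitary connection
\[
 \nabla^Z = \nabla + i(\bar w \vartheta + w\bar\vartheta) + \mu \, (\bar\partial c - \partial c) \, .
\]
On the fibre over $\lambda_t$ this is the prequantum connection of level $t$.
By rotation, its curvature on every fibre is $-ic$ times the K\"ahler form.
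For a section $f$ of $\LL$ and $\lambda \neq 0$ set
\begin{equation}\label{eq:S}
 \tilde f_\lambda(A,\phi) = f(\cA_\lambda) \exp\bigl(-\tfrac{ik}{2}\omega(A,\cA_\lambda)\bigr) \, , \qquad S_\lambda f = e^{-c\mu} \tilde f_\lambda \, .
\end{equation}
Both agree with $f$ on $N$.
If $f$ is holomorphic then $\tilde f_\lambda(x)$ is holomorphic in $\lambda$, for each $x$.

\begin{lem}\label{lem:bundle}
The connection $\nabla^Z$ defines a holomorphic structure on $\cL \to Z_{\D}$.
Over $\lambda \neq 0$ the maps $S_\lambda$ give a circle-equivariant holomorphic isomorphism from the pull-back of $\LL$ onto $\cL$.
\end{lem}

\begin{proof}
Since $\omega(\phi',\phi'') = -i\mu$, expanding gives
\begin{multline*}
 \tfrac12\omega(\cA_\lambda,\dif\cA_\lambda) = \tfrac12\omega(A,\dif A) - \tfrac12\omega(\phi,\dif\phi) + \tfrac12 \dif\bigl(\omega(A,\cA_\lambda)\bigr) \\
 + \lambda^{-1}\vartheta - \lambda\bar\vartheta + i\mu\,\frac{\dif\lambda}{\lambda} \, .
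\end{multline*}
So $f \mapsto \tilde f$ carries $\nabla^{\LL}$ to $D = \nabla - ik(\lambda^{-1}\vartheta - \lambda\bar\vartheta) + k\mu\,\dif\lambda/\lambda$.
In particular $\tilde f_\lambda$ is a section of $\cL$; for $g=1$ quasi-periodicity is immediate from~\eqref{eq:S}.
Hence $S$ carries $\nabla^{\LL}$ to $D + \dif(c\mu)$.

From $\bar w + k/\lambda = c/\lambda$ and $w - k\lambda = c\lambda$ we get
\[
 \nabla^Z - D - \dif(c\mu) = ic\,\bigl(\lambda^{-1}\vartheta + \lambda\bar\vartheta + i\,\dif\mu\bigr) - 2\mu\,\partial c - k\mu\,\frac{\dif\lambda}{\lambda} \, .
\]
The bracket equals $\omega(\lambda^{-1}\phi' + \lambda\phi'',\dif\cA_\lambda)$.
The form $\lambda^{-1}\phi' + \lambda\phi'' = -\lambda\partial_\lambda\cA_\lambda$ is $\dif_{\cA_\lambda}$-closed, so the bracket is a complex-linear function of $\dif h$.
Thus the two connections differ by a form of type $(1,0)$, which proves both claims over $\lambda \neq 0$.
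By continuity the curvature of $\nabla^Z$ has no $(0,2)$-part anywhere on $Z_{\D}$.
\end{proof}

Let $\cH_\lambda$ be the space of $\Lt$ holomorphic sections of $\cL$ on the fibre over $\lambda \in \D$.
Then $\cH_{\lambda_t} = \cH^{\C}_{\tau,t}$.

\subsection{Betti viewpoint}

For $c>k$ and $\cA = a + ib$, with $a$ and $b$ valued in $\mathfrak{k}$, put
\[
 \Psi_{\tau,c}(\cA) = c\,\|b\|_\tau^2 - k\,\omega(a,b) \, .
\]
Take a local coordinate $\zeta$ for a reference complex structure, and write $\cA = u\,\dif\zeta + v\,\dif\bar\zeta$ and $m = u - \bar v$.
Suppose the $(1,0)$-forms of $\tau$ are spanned by $\dif\zeta + \nu\,\dif\bar\zeta$.
Then $\Psi_{\tau,c}$ is the integral, against Euclidean area, of
\begin{equation}\label{eq:density}
 c\,\frac{|\bar m + \nu m|^2}{1-|\nu|^2} - k|u|^2 + k|v|^2 \, .
\end{equation}
Taking $\nu=0$ shows that $\Psi_{\tau,c}$ is plurisubharmonic in $\cA$.

\begin{prop}\label{prop:max}
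Let $\lambda \in \D \setminus \{0\}$, $c = c(\lambda)$ and $\rho = h_\lambda(x)$. Then
\[
 |S_\lambda f|^2(x) = \max_{[\cA]=\rho} |f(\cA)|^2 e^{-\Psi_{\tau,c}(\cA)} =: |f|^2_{\tau,c}(\rho) \, .
\]
The maximum is attained at $\cA_\lambda$, where $\|b\|^2_\tau = 2c^2\mu(x)/(c^2-k^2)$.
\end{prop}

\begin{proof}
By rotation we may take $\lambda$ real, and we may assume $f(\rho) \neq 0$.
By~\eqref{eq:real_lambda}, at $\cA_\lambda$ we have $\|b\|^2_\tau = 2c^2\mu/w^2$ and $\omega(a,b) = \omega(A,b) + 2kc\mu/w^2$.
Hence $\Psi_{\tau,c}(\cA_\lambda) = 2c\mu - k\omega(A,b)$, and the value at $\cA_\lambda$ is $|S_\lambda f|^2(x)$.

Let $\Upsilon = \Psi_{\tau,c} - \log|f|^2$.
Along the complex orbit $\dif\log f = \frac{ik}{2}\omega(\cA,\dif\cA)$, so there
\[
 \dif\Upsilon = 2k\,\omega(b,\dif a) - 2c\,\omega(*b,\dif b) = 2\Re\omega(kb + ic\,{*b},\dif\cA) \, .
\]
This vanishes on unitary gauge directions, because flatness gives $\dif_a b = 0$ and $\|b\|_\tau$ is invariant.
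At $\cA_\lambda$ we have $kb + ic\,{*b} = ic\,\lambda\partial_\lambda\cA_\lambda$, which is $\dif_{\cA_\lambda}$-closed.
So $\cA_\lambda$ is a critical point of $\Upsilon$ on its orbit.

We conclude as in Kempf--Ness theory.
For $\eta \in \Omega^0(\Sigma,\mathfrak{k})$ the function $z \mapsto \Upsilon(e^{z\eta}\cdot\cA_\lambda)$ is subharmonic and independent of $\Re z$, hence convex.
Every complex gauge transformation is a unitary one times some $e^{i\eta}$, so $\cA_\lambda$ minimises $\Upsilon$.
\end{proof}

Let $\cO^2_{\tau,c}$ be the Hilbert space of holomorphic sections of $\LL \to \MB$ with finite norm
\[
 \|f\|^2_{\tau,c} = (1-k^2/c^2)^d \int_{\MB} |f|^2_{\tau,c} \, .
\]
By~\eqref{eq:volume}, $S_\lambda \colon \cO^2_{\tau,c(\lambda)} \to \cH_\lambda$ is unitary for $\lambda \neq 0$.
We omit $\tau$ when it is fixed.

\begin{lem}\label{lem:comparison}
Let $c,c'>k$.
\begin{enumerate}
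\item[(a)] If $c'\|\cdot\|^2_{\tau'} \leq c\,\|\cdot\|^2_\tau$ on $1$-forms, then $|f|_{\tau,c} \leq |f|_{\tau',c'}$.
\item[(b)] If $c = c(\lambda)$, then at the point $h_\lambda(x)$
\[
 |f|^2_{c} \leq |f|^2_{c'} \exp\Bigl(-\frac{2c^2(c-c')}{c^2-k^2}\,\mu(x)\Bigr) \, .
\]
In particular $e^{k\mu/2}|f|_c^2 \leq |f|^2_{(c+k)/2}$, and $\|e^{k\mu/4}S_\lambda f\|^2 \leq 2^d\|f\|^2_{(c+k)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and the first inequality of (b), evaluate the maximum on the right at the connection which attains the maximum on the left.
For the rest use $c^2/(c+k) \geq k/2$ and the concavity of $1-k^2/c^2$.
\end{proof}

\begin{lem}\label{lem:restriction}
Restriction to $N$ is a bounded injective map $R \colon \cO^2_{\tau,c} \to \Lt_k$.
\end{lem}

\begin{proof}
It is injective because $N$ is maximally totally real and $\MB$ is connected.
For $[A] \in N$ consider the entire function $f_A(\xi) = f(A+\xi)\exp\bigl(-\frac{ik}{2}\omega(A,\xi)\bigr)$ on $P_A$.
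If $\xi = y + i{*y}$, then $\Psi_{\tau,c}(A+\xi) = (c-k)\|y\|^2_\tau - k\omega(A,*y)$.
So Prop.~\ref{prop:max} and \S~\ref{sec:real} give
\begin{equation}\label{eq:fock}
 \int_{\MB} |f|^2_{c} \geq \int_N \int_{P_A} |f_A(\xi)|^2 e^{-(c-k)\|y\|^2_\tau} \, \dif y \, .
\end{equation}
By the mean value inequality the inner integral is at least $\pi^d(c-k)^{-d}|f(A)|^2$.
\end{proof}

\section{Positivity}\label{sec:positivity}

\subsection{Curvature}

Let $U$ be a complex manifold parametrising complex structures $\tau$ on $\Sigma$, through smooth Beltrami differentials which depend holomorphically on the parameter.
Let $\ell \colon U \to (-\infty,0)$ be smooth, and define $c$ by $e^{\ell} = (c-k)/(c+k)$.
Along a holomorphic curve in $U$ with coordinate $p$, let $\dot\nu$ denote the derivative of the Beltrami differential relative to the current complex structure.

\begin{prop}\label{prop:positive}
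Suppose that along every holomorphic curve in $U$
\begin{equation}\label{eq:condition}
 \ell_{p\bar p} \geq \|\dot\nu\|_\infty^2 + 2e^{\ell}\,|\ell_p|\,\|\dot\nu\|_\infty \, .
\end{equation}
Then the metric $|\cdot|_{\tau,c}$ on $\LL \to U \times \MB$ is semipositive.
In particular $\cL \to Z_{\D}$ is semipositive.
\end{prop}

\begin{proof}
We first show that $\Psi$ is plurisubharmonic jointly in the parameter and in $\cA$.
It is enough to treat one component of~\eqref{eq:density}, in an orthonormal basis of $\mathfrak{k}$, at a point where $\nu=0$.
There
\[
 \frac{|\bar m + \nu m|^2}{1-|\nu|^2} = (1+2|\nu|^2)|m|^2 + 2\Re(\nu m^2) + O(|\nu|^3) \, .
\]
Along a holomorphic curve the Levi form of~\eqref{eq:density} is therefore
\begin{multline*}
 (c-k)|\dot u|^2 + 2\Re\bigl(\bar{\dot u}\,c_p m\bigr) + (c+k)|\dot v|^2 - 2\Re\bigl(\bar{\dot v}\,(c_p\bar m + 2c\dot\nu m)\bigr) \\
 + \bigl(c_{p\bar p} + 2c|\dot\nu|^2\bigr)|m|^2 + 2\Re\bigl(c_{\bar p}\dot\nu m^2\bigr) \, .
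\end{multline*}
Its minimum over $\dot u$ and $\dot v$ is
\[
 \Bigl(c_{p\bar p} - \frac{2c|c_p|^2}{c^2-k^2} - 2c\,e^{\ell}|\dot\nu|^2\Bigr)|m|^2 - 2e^{\ell}\Re\bigl(c_{\bar p}\dot\nu m^2\bigr) \, .
\]
Since $\ell_p = 2k\,c_p/(c^2-k^2)$, this is at least
\[
 \frac{c^2-k^2}{2k}\,|m|^2\Bigl(\ell_{p\bar p} - \frac{4kc}{(c+k)^2}|\dot\nu|^2 - 2e^{\ell}|\ell_p||\dot\nu|\Bigr) \, ,
\]
which is non-negative by~\eqref{eq:condition}.
Thus $\Omega = \dif\dif^c\Psi \geq 0$.

Now we pass to the quotient, by the argument of Guillemin and Sternberg~\cite{GS}.
Let $f$ be a local holomorphic frame of $\LL$, and let $\Upsilon = \Psi - \log|f|^2$.
Let $\sigma$ be a smooth local choice of the maximiser of Prop.~\ref{prop:max} over $U \times \MB$.
We must show that $\Upsilon\circ\sigma$ is plurisubharmonic.

At maximisers $\dif\Upsilon$ vanishes on the complex gauge directions.
Hence, on the set of unitary gauge transforms of the values of $\sigma$, the form $\dif^c\Upsilon$ is the pull-back of $\dif^c(\Upsilon\circ\sigma)$.
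So on this set $\Omega$ is the pull-back of $\dif\dif^c(\Upsilon\circ\sigma)$.

Given a tangent vector $X$, the vector $\dif\sigma(iX) - i\,\dif\sigma(X)$ is tangent to the complex orbit.
Write it as $\eta_1 + i\eta_2$, with $\eta_1,\eta_2$ tangent to the unitary orbit.
Then $Y = \dif\sigma(X) + \eta_2$ and $iY = \dif\sigma(iX) - \eta_1$ are tangent to the set above, and they lift $X$ and $iX$.
Therefore $\dif\dif^c(\Upsilon\circ\sigma)(X,iX) = \Omega(Y,iY) \geq 0$.

For the last claim fix $\tau$, and take $U = \D\setminus\{0\}$ and $\ell = \log|\lambda|^2$.
Both sides of~\eqref{eq:condition} vanish.
Semipositivity at $\lambda=0$ follows by continuity.
\end{proof}

\subsection{\texorpdfstring{$\Lt$}{L2}-estimates}

We use two classical theorems, for a Hermitian holomorphic line bundle $L$ on a Stein manifold $Y$ of dimension $e$.

\begin{enumerate}
\item[(OT)] \cite{Ohs,Man}. Let $L$ be semipositive and let $\pi \colon Y \to \C^j$ be a bounded holomorphic submersion.
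Let $\alpha$ be an $\Lt$ holomorphic $L$-valued top form on a fibre of $\pi$.
Then $\alpha\wedge\dif\pi_1\wedge\dots\wedge\dif\pi_j$ extends to an $\Lt$ holomorphic $L$-valued top form on $Y$.
\item[(H)] \cite{Dem82}. Give $Y$ any K\"ahler metric.
Suppose the metric of $L$, which may be singular, has curvature at least $k$ times the K\"ahler form.
Then every $\bar\partial$-closed $L$-valued $(e,1)$-form $\beta$ of class $\Lt$ can be written $\bar\partial u$, with $\|u\| \leq C\|\beta\|$ and $C$ depending only on $k$.
\end{enumerate}

We apply these to $\MB$, to $Z_{\D}$, and to products of $\MB$ with balls and punctured discs.
By quasi-projectivity each of these becomes Stein after removing a hypersurface, which may be chosen to avoid a given point.
As $\Lt$ holomorphic sections extend across hypersurfaces, this causes no loss.

\section{Landau levels}\label{sec:landau}

In this section and the next, $\tau$ is fixed.

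\subsection{The Dolbeault fibre}

A section $\varphi$ of $\cL$ has \emph{weight} $n$ if $\varphi(z\cdot x) = z^n\varphi(x)$ for $|z|=1$.
The space $\cH_0$ is the Hilbert sum of its weight spaces $\cH_0^n$.

\begin{prop}\label{prop:finite}
The space $\cH^n_0$ is finite-dimensional, and it contains every holomorphic section of weight $n$ on $(M,I_\tau)$.
\end{prop}

\begin{proof}
For $g=1$ such a section is $e^{-k\mu/2}$ times a polynomial in $\phi'$ whose coefficients are theta functions, and the claim is clear.

For $g\geq2$ we use the following facts on the moduli space $\overline M$ of semistable Higgs bundles~\cite{Sim94,Fal}.
The complement of $M$ has codimension at least two.
The Hitchin map and $\mu$ are proper on $\overline M$.
The bundle $\cL$ is a power of the theta bundle, and $T^*N$ is Zariski-open in $(M,I_\tau)$.
Finally some power $\cL^j$ extends to a line bundle on $\overline M$ with a continuous metric; this is proved in~\cite{Fan} for vector bundles, and it pulls back along a faithful representation of each simple factor.

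By~\cite{Ser}, the holomorphic sections of $\cL$ are those of its reflexive extension to the normalisation of $\overline M$.
The direct image of this sheaf under the Hitchin map corresponds to a finitely generated graded module over a positively graded polynomial ring.
So the weight spaces are finite-dimensional.

Let $\varphi$ be holomorphic of weight $n$, and let $Y = \{k\mu \leq |n|+d+1\}$.
Since $\varphi^j$ extends to the normalisation, $|\varphi|$ is bounded on $Y$.
The volume of $Y$ is finite by the Chern--Levine--Nirenberg inequality~\cite{Dem85}, because the K\"ahler form has continuous local potentials on $\overline M$.

The scaling of the Higgs field by $e^u$ is the gradient flow of $\mu$, and it multiplies volumes by $e^{2du}$.
The covariant derivative of $\varphi$ along the generator of the circle is $i(n-k\mu)\varphi$, so
\[
 \frac{\dif}{\dif u}\log|\varphi|^2(e^u\cdot x) = 2n - 2k\mu(e^u\cdot x) \, .
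\]
Thus, outside $Y$, the measure $|\varphi|^2\vol$ decays along the flow at least like $e^{-2u}$.
Almost every point lies in $T^*N$, and so flows back into $Y$.
Summing a geometric series gives $\int_M|\varphi|^2 \leq C\int_Y|\varphi|^2 < \infty$.
\end{proof}

\subsection{The filtration}

\begin{defn}
For $n\in\mathbb{Z}$, let $F_n = F_n(\tau)$ be the space of $f\in\bigcap_{c>k}\cO^2_{\tau,c}$ such that, for every $x \in M$, the function $\lambda^n\tilde f_\lambda(x)$ is holomorphic at $\lambda=0$.
For such $f$ set
\[
 S^n_\lambda f = \lambda^nS_\lambda f \, , \qquad \lambda\in\D \, ,
\]
where the value at $\lambda = 0$ is the limit.
\end{defn}

By Cauchy's formula $S^nf$ is smooth on $Z_{\D}$, hence holomorphic, and $S_0^nf$ has weight $n$.
Since $\tilde f_\lambda = f$ on $N$ and $R$ is injective, $F_n=0$ for $n<0$.

\begin{lem}\label{lem:growth}
Let $f$ be a holomorphic section of $\LL$.
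\begin{enumerate}
\item[(a)] If $\int_0^\delta r^{2n+1}\|f\|^2_{\tau,c(r)}\,\dif r<\infty$ for some $\delta>0$, then $f\in F_n$.
\item[(b)] If $f\in F_n$, then $\lambda\mapsto(1+\mu)S^n_\lambda f$ is a smooth map from a fixed disc around $0$ into $\Lt(M,\cL)$.
It and each of its derivatives are bounded by $C\|f\|_{\tau,17k/16}$, with $C$ independent of $f$ and $\tau$.
In particular $\|f\|_{\tau,c(r)} = O(r^{-n})$ as $r \to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The norm $\|f\|_c$ is finite for values of $c$ arbitrarily close to $k$, hence for all $c$ by Lem.~\ref{lem:comparison}(a).
The section $\lambda^nS_\lambda f$ is $\Lt$ near the hypersurface $\lambda=0$, so it extends across it.

(b) Choose $r_1$ with $c(r_1)=9k/8$, and let $\mathcal{W} = \Lt(M,\cL;e^{-7k\mu/4}\vol)$.
By Lem.~\ref{lem:comparison}(b), $\|\tilde f_\lambda\|_{\mathcal W}^2\leq2^d\|f\|^2_{17k/16}$ on the circle $|\lambda|=r_1$.
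By Cauchy's formula $\lambda^n\tilde f_\lambda$ is a holomorphic $\mathcal W$-valued function for $|\lambda|<r_1$, with the corresponding bounds for $|\lambda|\leq r_1/2$.
Since $c\geq k>7k/8$, multiplication by $(1+\mu)e^{-c(\lambda)\mu}$ is a smooth family of bounded operators $\mathcal W\to\Lt(M,\cL)$.
\end{proof}

\begin{thm}\label{thm:complete}
The filtration has the following properties.
\begin{enumerate}
\item[(a)] $S_0^n$ induces an isomorphism $F_n/F_{n-1}\to\cH_0^n$.
\item[(b)] $\bigcup_nF_n$ is dense in $\cO^2_{c}$ for every $c>k$.
\item[(c)] $\bigcup_nRF_n$ is dense in $\Lt_k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal{E}$ be the Hilbert space of $\Lt$ holomorphic sections of $\cL\to Z_{\D}$.
The circle acts unitarily on it.
By Lem.~\ref{lem:bundle} each $\Phi\in\mathcal E$ can be written $S_\lambda\Phi_\lambda$, where $\Phi_\lambda$ is a holomorphic section of $\LL$ depending holomorphically on $\lambda\neq0$.
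If $\Phi$ has weight $n$ then $\Phi_\lambda=\lambda^nf$, and $f\in F_n$ by Lem.~\ref{lem:growth}(a).
By Prop.~\ref{prop:positive} and (OT), every element of every $\cH_\lambda$ extends to an element of $\mathcal E$.

(a) By Lem.~\ref{lem:growth}(b), $S_0^n$ maps $F_n$ into $\cH_0^n$, and its kernel is $F_{n-1}$ by definition.
Given $\varphi\in\cH_0^n$, extend it to $\mathcal E$ and take the component of weight $n$.
This is $S^nf$ for some $f\in F_n$, and $S_0^nf=\varphi$.

(b) First let $f\in\cO^2_{c'}$, with $k<c'=c(\lambda')<c$.
Extend $S_{\lambda'}f$ to $\Phi\in\mathcal E$, and expand $\Phi=\sum_nS^nf_n$ with $f_n\in F_n$.
For $\lambda$ in a small disc around $\lambda'$ we have $\|\cdot\|_c\leq C\|\cdot\|_{c(\lambda)}$.
The mean value inequality on this disc shows that $\Phi\mapsto\Phi_{\lambda'}$ is bounded from $\mathcal E$ to $\cO^2_c$.
Hence $\sum_n(\lambda')^nf_n$ converges to $f$ in $\cO^2_c$.

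It remains to see that $\bigcup_{c'<c}\cO^2_{c'}$ is dense in $\cO^2_c$, for which we adapt an argument of Taylor~\cite{Tay}.
Let $f\in\cO^2_c$, and for large $j$ let $c'=c(\lambda')=c-j^{-2}$, with $\lambda' > 0$.
Identify $\MB$ with the fibre over $\lambda'$, with its K\"ahler metric and its function $\mu$.
Put $\chi=\chi_0(\sqrt\mu/j)$, where $\chi_0$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Then $|\dif\chi|\leq C/j$ by~\eqref{eq:mu}.
On the support of $\chi$ we have $|f|_{c'}\leq C|f|_c$, by Lem.~\ref{lem:comparison}(b) with $c$ and $c'$ exchanged.
By (H) there is $u$ with $\bar\partial u=f\,\bar\partial\chi$ and $\|u\|_{c'}\leq C\|f\|_c/j$.
So $\chi f-u\in\cO^2_{c'}$.
As $j\to\infty$ we have $\chi\to1$ pointwise on $\MB$, and $\|u\|_c\leq C\|u\|_{c'}\to0$.
Hence $\chi f-u\to f$ in $\cO^2_c$.

(c) Fix $c=c(\lambda) > k$ and put $c'=(c+k)/2$.
By (b) and Lem.~\ref{lem:restriction} it is enough to show that $R\cO^2_c$ is dense.
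Let $\mathbf{z}$ be a finite tuple generating the ring of regular functions on the character variety.
By~\eqref{eq:mu} the holonomies of $\cA_\lambda$ along fixed loops are $O(e^{C\sqrt\mu})$, and therefore so is $|\mathbf z|\circ h_\lambda$.
Lem.~\ref{lem:comparison}(b) gives
\begin{equation}\label{eq:polynomial}
 (1+|\mathbf z|)^j\,|f|^2_c\leq C_j\,|f|^2_{c'} \qquad\text{for every } j \, .
\end{equation}

Pick $\rho\in\MB$, and apply (H) to $\bar\partial$ of a cut-off local frame at $\rho$, with the singular metric $|\cdot|^2_{c'}\,|\mathbf z-\mathbf z(\rho)|^{-4d}$.
This produces a holomorphic section $f$ with $f(\rho)\neq0$ and $\int|f|^2_{c'}(1+|\mathbf z|)^{-4d}<\infty$.
By~\eqref{eq:polynomial}, $Qf\in\cO^2_c$ for every regular function $Q$.

Suppose $\psi\in\Lt_k$ is orthogonal to every $R(Qf)$.
By the Peter--Weyl theorem the $Q$ are uniformly dense in the continuous functions on the compact moduli space of all flat $K$-connections.
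So the integrable function $(Rf,\psi)$ vanishes almost everywhere on $N$.
But $Rf$ is real-analytic and vanishes on no open subset of $N$.
Hence $\psi=0$.
\end{proof}

\begin{defn}[Landau levels]
Let $E_n=E_n(\tau)$ be the orthogonal complement of $RF_{n-1}$ in $RF_n$.
Let $\hat n=\hat n_\tau$ be the self-adjoint operator equal to $n$ on $E_n$.
\end{defn}

By Thm.~\ref{thm:complete} the $E_n$ span a dense subspace of $\Lt_k$, and $S^n_0R^{-1}\colon E_n\to\cH_0^n$ is an isomorphism.
With Prop.~\ref{prop:finite} this proves Thm.~\ref{thm:1}.

\section{The Bargmann transform}\label{sec:bargmann}

For $\lambda\in\D$ put $\cH_\lambda^{\leq n}=\sum_{j\leq n}S^j_\lambda F_j$.
Let $\cH_\lambda^n$ be the orthogonal complement of $\cH_\lambda^{\leq n-1}$ in it, and let $\Pi_n$ be the orthogonal projection onto $\cH^n_\lambda$.
For $\lambda=0$ these are the weight spaces, and for $\lambda\neq0$ we have $\cH_\lambda^{\leq n}=S_\lambda F_n$.

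By Thm.~\ref{thm:complete}, in both cases $\cH_\lambda$ is the Hilbert sum of the $\cH_\lambda^n$, and
\[
 T_n=\Pi_n\,S^n_\lambda\,R^{-1}\colon E_n\longrightarrow\cH^n_\lambda
\]
is an isomorphism of finite-dimensional spaces.

\begin{defn}[Bargmann transform]\label{def:bargmann}
Take $\lambda=\lambda_t$, and let $\varepsilon=-it/|t|$ and $|\arg t|<\pi/2$. Define
\[
 \cU_{\tau,t}=\bigoplus_{n\geq0}T_n(T_n^*T_n)^{-1/2} \, , \qquad \cB_{\tau,t}=e^{\frac{id}{2}\arg t}\;\cU_{\tau,t}\,\varepsilon^{\hat n} \, .
\]
\end{defn}

The phases are the ones dictated by genus one, see \S~\ref{sec:genus_one}.

\begin{prop}\label{prop:unitary}
The maps $\cU_{\tau,t}$ and $\cB_{\tau,t}$ are $\Gamma$-equivariant unitary isomorphisms $\Lt_k\to\cH^{\C}_{\tau,t}$.
As maps into $\Lt(M,\cL)$ they are strongly continuous in $s\in\mathbb{R}$.
\end{prop}

\begin{proof}
Each summand is a unitary map $E_n\to\cH^n_\lambda$, and these spaces are complete on both sides.
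Equivariance follows from naturality.

For $f\in F_n$ the map $\lambda\mapsto S^n_\lambda f\in\Lt(M,\cL)$ is continuous near $0$ by Lem.~\ref{lem:growth}(b).
Elsewhere it is continuous pointwise on $M$, and its norm $|\lambda|^n\|f\|_{c(\lambda)}$ is continuous by dominated convergence.
So it is continuous on $\D$.
Hence each $T_n$, and its unitary part, is continuous in $s$.
Strong continuity follows, since the maps are isometries and $\bigoplus_n E_n$ is dense.
\end{proof}

\section{Flat quantum connections}\label{sec:connections}

\subsection{Variations over Teichm\"uller space}

Represent a small ball $U\subseteq\cT$ by a holomorphic family of smooth Beltrami differentials.
After shrinking $U$ and rescaling its coordinates we may assume $2\|\dot\nu\|^2_\infty\leq|\dot\tau|^2$.

Call a family $(f_\tau)_{\tau\in U}$ of sections of $\LL$ \emph{regular} if, for all $\tau_1\in U$ and $c>k$, the map $\tau\mapsto f_\tau$ is holomorphic near $\tau_1$ with values in $\cO^2_{\tau_1,c}$.
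Then $\|f_\tau\|_{\tau,c}$ is locally bounded in $\tau$, by Lem.~\ref{lem:comparison}(a), and $Rf_\tau$ is holomorphic with values in $\Lt_k$.

\begin{prop}\label{prop:griffiths}
The dimension of $F_n(\tau)$ is independent of $\tau$, and every element of $F_n(\tau_0)$ extends to a regular family $f_\tau\in F_n(\tau)$.
For any such family and any tangent vector $V$ at $\tau$, one has $V[f_\tau]\in F_{n+2}(\tau)$.
\end{prop}

\begin{proof}
On $U\times\{0<|\lambda|<\delta\}$ put $y=\log|\lambda|^2+|\tau|^2$ and $\ell=y+e^y$.
For small $\delta$ we have $\ell<0$ and
\[
 \ell_{p\bar p}\geq|\dot\tau|^2+e^y|y_p|^2\geq2\|\dot\nu\|_\infty^2+e^{2\ell}|\ell_p|^2 \, ,
\]
which implies~\eqref{eq:condition}.
The corresponding value of $c$ is $c(r)$ with $r=e^{\ell/2}$.
Both $r/|\lambda|$ and $\partial r/\partial|\lambda|$ are bounded above and away from zero.

Let $f\in F_n(\tau_0)$.
By Lem.~\ref{lem:growth}(b) the form $\lambda^{n+d}f\,\omega^d\wedge\dif\lambda$ is $\Lt$ on the fibre $\tau=\tau_0$.
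Extend it by Prop.~\ref{prop:positive} and (OT), and keep the Laurent coefficient of $\lambda^{n+d}$.
This gives a holomorphic section $f_\tau$ over $U\times\MB$, with $f_{\tau_0}=f$ and
\[
 \int_U\int_0^{\delta'}r^{2n+1}\|f_\tau\|^2_{\tau,c(r)}\,\dif r<\infty
\]
for some $\delta'>0$.

Fix $\tau_1$ and $c$.
For $\tau$ near $\tau_1$, and $r$ in a compact interval close enough to $0$, Lem.~\ref{lem:comparison}(a) gives $\|\cdot\|_{\tau_1,c}\leq C\|\cdot\|_{\tau,c(r)}$.
So $\|f_\tau\|^2_{\tau_1,c}$ is integrable near $\tau_1$, and the family is regular by the Cauchy estimates.
By Lem.~\ref{lem:growth}(a), $f_\tau\in F_n(\tau)$ for almost every $\tau$.
The Laurent coefficients in $\lambda$ of~\eqref{eq:S} are continuous in $\tau$, so this holds for every $\tau$.

Next extend a basis of $F_n(\tau_0)$, and restrict to a disc in $U$ through $\tau_0$ and $\tau_1$.
The determinant of the values at suitable points of $\MB$ is a non-zero holomorphic function on the disc.
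If a non-trivial linear combination of the families vanishes at $\tau_1$, divide it by a coordinate centred at $\tau_1$, and substitute the quotient for one of the families occurring in it.
The quotient is regular and lies in $F_n$, by the same continuity, and the order of the determinant at $\tau_1$ drops.
After finitely many steps the families are independent at $\tau_1$.
So $\dim F_n(\tau_1)\geq\dim F_n(\tau_0)$, and equality holds by symmetry.

Finally, there is $\gamma>0$ such that $c(r/2)\|\cdot\|^2_\tau\leq c(r)\|\cdot\|^2_{\tau_1}$ whenever $r$ is small and $|\tau-\tau_1|\leq\gamma r^2$.
On this ball Lemmas~\ref{lem:comparison}(a) and~\ref{lem:growth}(b) give
\[
 \|f_\tau\|_{\tau_1,c(r)}\leq C\|f_\tau\|_{\tau,c(r/2)}\leq C'r^{-n} \, .
\]
By the Cauchy estimate $\|V[f_\tau]\|_{\tau_1,c(r)}=O(r^{-n-2})$ at $\tau_1$.
Lem.~\ref{lem:growth}(a) concludes the proof.
\end{proof}

\begin{lem}\label{lem:gram}
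Fix $\lambda\in\D$, and let $f_\tau\in F_n(\tau)$ and $f'_\tau\in F_{n'}(\tau)$ be regular families.
Then $S^n_\lambda f_\tau$ is smooth on $U\times M$, and
\[
 q(\tau,\lambda)=\langle S^n_\lambda f_\tau,S^{n'}_\lambda f'_\tau\rangle
\]
is of class $C^1$ in $\tau$.
\end{lem}

\begin{proof}
Smoothness follows from~\eqref{eq:S} for $\lambda\neq0$, and then from Cauchy's formula for $\lambda=0$.

Let $\lambda\neq0$, and let $V$ be a coordinate vector field of type $(1,0)$, with Beltrami differential $\dot\nu$.
We compute $q$ as an integral over $\MB$.
The maximiser of Prop.~\ref{prop:max} is a critical point, and there $m=(\lambda^{-1}+\bar\lambda)\phi_\zeta$, where $\phi'=\phi_\zeta\,\dif\zeta$.
By~\eqref{eq:density} the logarithmic derivative along $V$ of the metric $|\cdot|^2_{\tau,c}$ is
\[
 -c\,\lambda^{-2}(1+|\lambda|^2)^2H_V \, , \qquad\text{where}\quad H_V=\int_\Sigma\dot\nu\,\langle\phi_\zeta,\phi_\zeta\rangle \, , \quad |H_V|\leq C\mu \, .
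\]
By Lem.~\ref{lem:comparison}, near a given $\tau_1$ the metric and its derivative are dominated by a multiple of $|\cdot|^2_{\tau_1,c'}$, for some $c'>k$.
Dominated convergence and regularity show that $q(\cdot,\lambda)$ is $C^1$.

For $\lambda=0$ we may assume $n=n'$, since different weights are orthogonal.
For $\lambda \neq 0$ the computation above gives $V[q]=\lambda^{-2}\beta(\tau,\lambda)$, where
\[
 \beta(\tau,\lambda)=\langle S^{n+2}_\lambda V[f_\tau],S^n_\lambda f'_\tau\rangle-c\,(1+|\lambda|^2)^2\langle H_VS^n_\lambda f_\tau,S^n_\lambda f'_\tau\rangle \, .
\]
By Prop.~\ref{prop:griffiths} and Lem.~\ref{lem:growth}(b), $\beta$ is smooth in $\lambda$ near $0$, with bounds locally uniform in $\tau$.
As $q$ depends only on $|\lambda|$, we have $\beta(\tau,z\lambda)=z^2\beta(\tau,\lambda)$ for $|z|=1$.
So the Taylor polynomial of $\beta$ of order two is a multiple of $\lambda^2$.
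Therefore $V[q]$ converges as $\lambda\to0$, locally uniformly in $\tau$.
The same holds for $\overline V[q]$, by conjugation.
Since $q(\tau,\lambda)\to q(\tau,0)$, the limit is $C^1$.
\end{proof}

\subsection{The connections}

By Prop.~\ref{prop:griffiths} the spaces $RF_n(\tau)$ form holomorphic sub-bundles of $\Lt_k\times\cT$, so the $E_n(\tau)$ form smooth ones.
The trivial connection $\nTr$ sends sections of $E_n$ to sections of $RF_{n+2}$.
Being unitary, it sends them into $E_{n-2}\oplus\dots\oplus E_{n+2}$.

On the K\"ahler side, choose regular families giving a local basis of $F_n$ adapted to the filtration.
Applying the maps $S^j_\lambda$ gives a frame of $\cH^{\leq n}_\lambda$ made of smooth families of holomorphic sections.
Its Gram matrix is $C^1$ by Lem.~\ref{lem:gram}.
Hence $\Pi_n$, $T_n$ and the unitary part of $T_n$ have $C^1$ matrices.

Say that a family has \emph{finite level} if locally it takes values in some $RF_n$, or in some $\cH^{\leq n}_\lambda$.
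We have shown that $\cU$ and $\cB$ identify the $C^1$ families of finite level in $\Lt_k$ with the families of holomorphic sections of finite level which are $C^1$ on $\cT\times M$.

\begin{defn}
On $C^1$ families of finite level set
\[
 \nL=\varepsilon^{-\hat n}\circ\nTr\circ\varepsilon^{\hat n} \, , \qquad \nabla^{\C}=\cU\circ\nTr\circ\cU^{-1} \, .
\]
\end{defn}

Each of these differs from differentiation in $\tau$ by a tensorial potential, and $\nabla^{\C}$ preserves holomorphicity.
They are flat, unitary and $\Gamma$-invariant, and they change the level by at most two, because $\nTr$ has these properties.
Def.~\ref{def:bargmann} gives
\[
 \cB\circ\nL=\nabla^{\C}\circ\cB \, .
\]
Their parallel transports from $\tau$ to $\tau'$ are the unitary operators $\varepsilon^{-\hat n_{\tau'}}\varepsilon^{\hat n_\tau}$ and $\cU_{\tau',t}\,\cU_{\tau,t}^{-1}$.
In both cases the parallel sections are identified equivariantly with $\Lt_k$.

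A $C^1$ family of holomorphic sections of finite level is continuous pointwise and has continuous norm, so it is continuous in $\Lt(M,\cL)$.
By density, $\cB_{\tau,t}$ is strongly continuous in $\tau$.
This proves Thms.~\ref{thm:2} and~\ref{thm:3}, apart from their statements on genus one.

\section{Comparison with the Hitchin--Witten connection}\label{sec:HW}

\subsection{Genus one}\label{sec:genus_one}

Let $g=1$, and let $\cA_0$ be the vector space covering $N$.
The operator $\nabla^*\nabla$ on $\cL_k \to N$ has eigenvalues $k(2n+d)$.
Derivatives along constant vectors of type $(1,0)$ raise $n$ by one, and those of type $(0,1)$ lower it by one.

\begin{lem}\label{lem:landau}
In genus one $\nabla^*\nabla=k(2\hat n+d)$.
\end{lem}

\begin{proof}
Let $f\in F_n$.
By Lem.~\ref{lem:growth}(b) the left-hand side of~\eqref{eq:fock} is $O\bigl((c-k)^{-n-d}\bigr)$ as $c\to k$.
Hence each $f_A$ is a polynomial of degree at most $n$.
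Now $P_A=T^{0,1}_AN$, and $f_A(\xi)=\sum_j(\nabla_\xi^jRf)(A)/j!$.
So $Rf$ lies in the sum of the first $n+1$ eigenspaces.
The $j$-th eigenspace and $\cH_0^j$ both have the dimension of $H^0(N,\cL_k)\otimes\operatorname{Sym}^j\C^d$.
Therefore $RF_n$ is the whole sum.
\end{proof}

Let $\underline\cB$ be the Bargmann transform of~\cite{AMR}, with its positive normalising constant adapted to our measures.

\begin{prop}
In genus one $\cB_{\tau,t}=\underline\cB$ and $\nL=\nHW$.
Moreover $\nabla^{\C}$ is the complexified Hitchin connection.
\end{prop}

\begin{proof}
Write $c=|t|$ and $\lambda=\lambda_t$, and let $C$ denote positive constants depending continuously on $s$.
The polarised extension of $\psi$ takes the value $\psi(A_0)\exp\bigl(\frac i2\omega_t(A_0,\xi)\bigr)$ at $A_0+\xi$.
Up to a positive constant, $\underline\cB\psi$ is its integral against the Bergman kernel
\[
 \exp\Bigl(-\frac c4\|\cA-\cA'\|^2+\frac i2\omega_t(\cA',\cA)\Bigr) \, .
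\]
Take $\cA=A\in\cA_0$ and $\cA'=A_0+y+i{*y}$, and put $v=A-A_0$.
The total exponent is
\[
 \frac{ik}{2}\omega(A_0,A)-\frac c4\bigl(\|v-y\|^2+\|y\|^2\bigr)+\frac i2\langle y,sv-k{*v}\rangle \, .
\]
Integrating over $y$ gives
\[
 \underline\cB\psi(A)=C\int_{\cA_0}\psi(A_0)\,e^{\frac{ik}{2}\omega(A_0,A)}\,e^{-\frac u4\|A-A_0\|^2}\,\dif A_0 \, , \qquad u=c-is \, .
\]
By Mehler's formula and Lem.~\ref{lem:landau}, this integral operator acts on $E_n$ by the scalar $\bigl(\frac{4\pi}{u+k}\bigr)^d\bigl(\frac{u-k}{u+k}\bigr)^n$.
Here $\arg(u+k)=-\frac12\arg t$, and $(u-k)/(u+k)=\varepsilon\lambda$.

So for $\psi\in E_n$ the two sides of
\[
 \underline\cB\psi=C\,e^{\frac{id}{2}\arg t}\,\varepsilon^n\,S^n_\lambda R^{-1}\psi
\]
agree on $N$.
For $s\neq0$ they then agree on $M$, and letting $s\to0$ gives the same for $s=0$.
Since $\underline\cB$ is unitary~\cite[Thm.~3]{AMR}, the spaces $S^n_\lambda R^{-1}E_n$ are mutually orthogonal.
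Thus $T_n=S^n_\lambda R^{-1}$, its unitary part is $CT_n$, and $\underline\cB=\cB_{\tau,t}$.

In the notation of~\cite{AMR}, for a real vector $V$ on $\cT$,
\[
 \nHW_V=V+\frac1{2t}\Delta_{G(V)}-\frac1{2\bar t}\Delta_{\overline G(V)} \, , \qquad V[\nabla^*\nabla]=\Delta_{G(V)}+\Delta_{\overline G(V)} \, .
\]
The operator $\Delta_{G(V)}$ raises the level by two, and $\Delta_{\overline G(V)}$ lowers it by two.
By Lem.~\ref{lem:landau} it follows that $V+\frac1{4k}\bigl(\Delta_{G(V)}-\Delta_{\overline G(V)}\bigr)$ commutes with $\hat n$.
Therefore
\[
 \nL_V=V+\frac{1-\varepsilon^{-2}}{4k}\Delta_{G(V)}-\frac{1-\varepsilon^2}{4k}\Delta_{\overline G(V)} \, .
\]
Since $\varepsilon^2=-t/\bar t$ and $t+\bar t=2k$, this is $\nHW_V$.
The last claim now follows from~\cite[Thm.~4]{AMR}.
\end{proof}

This completes the proofs of Thms.~\ref{thm:2} and~\ref{thm:3}.

\subsection{Higher genus}

Let $K=\SU(p)$, with $p \geq 2$, and let $g\geq3$.
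Write $c_1(N)=\kappa[\omega/2\pi]$, with $\kappa>0$, and choose a $\Gamma$-invariant family $\varrho$ of Ricci potentials on $N$.
With $V'$ the $(1,0)$-part of $V$, put
\[
 \mathsf b(V)=\Delta_{G(V)}+2\nabla_{G(V)\cdot\dif\varrho}-2\kappa V'[\varrho] \, ,
\]
and define $\overline{\mathsf b}$ likewise, using $\overline G$ and the $(0,1)$-part of $V$.
The Hitchin--Witten and Hitchin connections are
\[
 \nHW=\nTr+\dif_{\cT}\varrho+\frac{\mathsf b}{2t}-\frac{\overline{\mathsf b}}{2\bar t} \, , \qquad \nabla^{\mathrm H}=\nTr+\partial_{\cT}\varrho+\frac{\mathsf b}{4k+2\kappa} \, ,
\]
the latter acting on holomorphic sections.
Both are projectively flat~\cite[Thm.~1.2]{AG}.

\begin{prop}\label{prop:anomaly}
Fix $k$. For all but finitely many $s$, there is no $\Gamma$-invariant $1$-form $\alpha$ on $\cT$ such that $\nHW+\alpha$ is flat.
\end{prop}

\begin{proof}
The curvature of $\nHW$ is a closed invariant $2$-form $\Theta_s$ on $\cT$, and $(k^2+s^2)^2\Theta_s$ is polynomial in $s$.
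So the curvature remains scalar for complex $s\neq\pm ik$, if we read $\bar t$ as $k-is$.

Choose $s$ with $t=2k+\kappa$ and $\bar t=-\kappa$.
On holomorphic sections $\overline{\mathsf b}=-2\kappa\,\bar\partial_{\cT}\varrho$, so $\nHW$ restricts there to $\nabla^{\mathrm H}$.
For this value of $s$, the class $\frac{i}{2\pi}[\Theta_s]\in H^2(\Gamma,\C)$ is thus the first Chern class of the Verlinde bundle divided by its rank.
This equals $\frac{k(p^2-1)}{2(k+p)}$ times the Hodge class~\cite{MOP}, which is non-zero for $g\geq3$.
Hence the rational function $s\mapsto[\Theta_s]$ has finitely many zeros, while a form $\alpha$ as in the statement would give $\Theta_s=-\dif\alpha$.
\end{proof}

If an equivariant transform identified $\nHW$ projectively with a flat invariant connection, the scalar discrepancy would be such a form $\alpha$.
One may still transport $\nHW$ to the K\"ahler quantisation by means of $\cB_{\tau,t}$.
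The result is projectively flat and $\Gamma$-invariant, and Prop.~\ref{prop:anomaly} shows that in general it differs from $\nabla^{\C}$.

\end{document}
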